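# A short proof that modular complexity analysis is sound and strictly stronger than direct analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zankl and Korp proved that the complexity of a rewrite system can be bounded by treating different rules with different methods, and that this is strictly more powerful than using one method for all rules. We give a short, self-contained proof. One weight function replaces the multiset orders in the analysis of relative match-bounds. A two-rule system replaces the seven-rule separating example. A pigeonhole argument replaces the computer proof of the dimension lower bound, and shows that the saving in dimension is unbounded.

## 1. Known results and what is new

The main result of Zankl and Korp [ZK] is that their modular framework is sound (Theorems 3.6 and 7.3–7.7) and strictly more powerful than the direct setting (Corollary 6.6). We prove both claims, including the soundness of every base method.

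Avanzini and Moser [AM] generalised the framework. They observed that the upper bound in the decomposition theorem [ZK, Theorem 3.6] is just a count of steps [AM, Theorem 11]. Avanzini, Sternagel and Thiemann [AST] formalised a modular framework, including match-bounds. I know of no proof of strictness other than the one in [ZK].

The step count and the induction over proof trees are already immediate. I include them but do not claim to shorten them. The simplifications concern the three places where the known proof needs substantial machinery.

| Ingredient | Proof in [ZK] | Proof here |
|---|---|---|
| Match-bounds give linear complexity (Theorems 5.1, 5.7, 5.12) | Four multiset orders, compatibility lemmas, and results imported from [DM, GHWZ, KM] | One weight function and three one-line cases, covering all three theorems |
| Strictness (Example 6.5, Corollary 6.6) | Seven rules, the gap principle, a match-bound stated without its certificate, a two-dimensional interpretation, and a quadratic lower bound | Two rules, a symbol count, and one invariant |
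| Smaller dimensions suffice (Lemma 6.3) | An SMT solver excludes dimension 2 | Pigeonhole, for every dimension |

The results are also stronger. The separating system has the fewest rules possible, a variant separates the two settings for runtime complexity, and the dimension gap is unbounded.

**Borrowed ideas.** Lemma 2 is the usual potential argument of amortised analysis, in the form underlying the weight gap principle [HM, ZK]. The growth estimates for interpretations come from [MSW, KW]. Exponential weights for bounded multisets go back to [DM], and similar weights are used for deleting string rewriting systems in [HW]. Our point is that giving the top height weight zero makes the multiset orders unnecessary in the relative case. The rule g(x,x) → g(a,b), and the observation that triangular interpretations cannot orient it, come from [ZK, Example 6.5]. Their Example 7.10 pairs it with a commutation rule for a different purpose.

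## 2. Definitions and statement

Signatures and rewrite systems are finite. We write |t| for the size of a term and ‖t‖ for its number of function symbol occurrences. A rule l → r is *collapsing* if r is a variable. It is *duplicating* if some variable occurs more often in r than in l.

A *problem* R/S has *strict* rules R and *weak* rules S. Its rewrite relation is $\to_S^*\cdot\to_R\cdot\to_S^*$. Fix a set L of start terms. For a relation →, put

$$\mathrm{dh}(t,\to)=\sup\{m : \exists u\ \ t\to^m u\},\qquad \mathrm{cp}(\to)(n)=\sup\{\mathrm{dh}(t,\to): t\in L,\ |t|\le n\}.$$

Values lie in ℕ ∪ {∞}, and sup ∅ = 0. We write cp(R/S) for the complexity of the relation of R/S. For *derivational complexity*, L consists of all terms. For *runtime complexity*, it consists of the defined symbols applied to constructor terms.

A *complexity pair* (≻, ≽) consists of two relations, closed under contexts and substitutions, with ≽·≻ ⊆ ≻ and ≻·≽ ⊆ ≻. It *orients* R/S if R ⊆ ≻ and S ⊆ ≽. We do not need the finite branching assumed in [ZK].

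### The three base methods

A *certificate* for R/S is one of the following. Each comes with a bound.

**Matrix interpretations** [EWZ, MSW]. Each symbol is interpreted on $\mathbb N^d$ by

$$[f](x_1,\dots,x_k)=F_1x_1+\dots+F_kx_k+v_f .$$

All entries are natural numbers, and each $F_i$ has top-left entry at least 1. Put s ≽ t if, under every assignment, the value of s is componentwise at least that of t. Put s ≻ t if moreover the first component is always strictly larger. The operations are monotone, so this is a complexity pair.

An interpretation that orients R/S is a certificate in two cases:

- It is *triangular*: all its matrices are upper triangular with diagonal entries at most 1. The bound is $n^d$.
- It has *constant growth*: all products of its matrices are uniformly bounded. The bound is n.

**Arctic interpretations** [KW]. These apply only if all symbols have arity at most one. Unary symbols are interpreted by matrices, and constants by vectors, over (ℕ ∪ {−∞}, max, +). The top-left entry of each must be finite. Both comparisons are componentwise, with the convention −∞ > −∞. This again gives a complexity pair. If it orients R/S, it is a certificate with bound n.

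**Match-bounds** [GHWZ, KM, W, ZK]. Fix c ∈ ℕ. In a derivation, label the function symbols with *heights*, initially all 0.

In a step with rule l → r, the *pattern* consists of the occurrences matched by the function symbols of l. Let m be the least height in the pattern. The context keeps its labels. Each variable is bound to the position-wise maximum of the labelled subterms it matches, which are equal apart from their labels. The function symbols of r all receive the height

$$h=\begin{cases} m+1 & \text{in a strict step,}\\ \min(c,m) & \text{in a weak step with } \|r\|\le\|l\| \text{ and all pattern heights equal to } m,\\ \min(c,m+1) & \text{in any other weak step.}\end{cases}$$

Call R/S *match-bounded by c* if no derivation from L produces a height above c. This is a certificate with bound n, provided that R ∪ S is non-duplicating and either R is non-collapsing or S = ∅.

This notion is match-raise-RT-boundedness [ZK, Definitions 5.2 and 5.9]. For left-linear systems it is match-RT-boundedness. For S = ∅ it is ordinary match(-raise)-boundedness.

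### Direct and modular proofs

A *direct proof* for a system U is a certificate for U/∅.

A *modular proof* is a finite tree of problems whose leaves have no strict rules. For a system U, the root is U/∅. Each inner node (A∪B)/S is treated by one of three steps.

- **Split.** Pass to A/(B∪S) and B/(A∪S), at cost 0.
- **Shift.** Given a certificate for A/(B∪S) with bound p, pass to B/(A∪S), at cost p.
- **Gap.** Suppose a matrix interpretation of constant growth orients A/S. Suppose also that for each l → r in B, the coefficient matrix of each variable in the value of l is entrywise at least its coefficient matrix in the value of r. Pass to B/(A∪S), at cost n.

The bound of the proof is the sum of its costs.

In general, a step from Π to $\Pi_1,\dots,\Pi_k$ at cost p is *sound* if $\mathrm{cp}(\Pi)=O\big(p+\sum_i\mathrm{cp}(\Pi_i)\big)$. It is *complete* if the same holds with Ω in place of O.

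**Theorem.**

1. *(Decomposition.)* cp((A∪B)/S) = Θ( cp(A/(B∪S)) + cp(B/(A∪S)) ).

2. *(Soundness.)* Split is sound and complete. Shift and gap are sound. So is a shift justified by any complexity pair that orients A/(B∪S), at cost cp(≻). In any finite tree of sound steps whose leaves have no strict rules, the root has complexity O(sum of the costs). The same holds for complete steps with Ω.

3. *(Strictness.)* Every direct proof gives a modular proof with the same bound. For derivational complexity, the system

   $$U=\{\ \alpha:\ f(f(x))\to f(x),\qquad \beta:\ g(x,x)\to g(a,b)\ \}$$

   has a modular proof of a linear bound, but no direct proof of any bound. Nor does it have a modular proof that uses only one of the three methods.

4. *(Dimension.)* For every k ≥ 2, some system of k rules has a modular proof by triangular interpretations of dimension 2, while every direct triangular proof needs dimension at least k+1.

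As in [ZK], the comparison in part 3 refers to the base methods above. Some such restriction is necessary, because the abstract pair $(\to_U^+,\to_U^*)$ orients U/∅ for every U.

## 3. Decomposition

A derivation D records the rule used at each step. Let $\#_A(D)$ be the number of its steps that use a rule of A.

**Lemma 1.** cp(R/S)(n) is the supremum of $\#_R(D)$ over all finite (R∪S)-derivations D from terms of L of size at most n.

*Proof.* A sequence of m relative steps expands to a derivation with at least m steps from R. Conversely, take a derivation with m ≥ 1 steps from R, and cut it after each of the first m−1 of these. The pieces are m relative steps. ∎

*Proof of part 1.* All three problems have the same derivations, namely those of A∪B∪S. Each derivation satisfies

$$\max(\#_A,\#_B)\ \le\ \#_{A\cup B}\ \le\ \#_A+\#_B .$$

Take suprema. By Lemma 1, the left side of part 1 lies between the maximum and the sum of the two terms on the right. The sum is at most twice the maximum. ∎

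## 4. Soundness

**Lemma 2.** Fix n and Δ ≥ 0. Suppose that along every (A∪B∪S)-derivation from a term of L of size at most n there is a nonnegative *potential* that

- starts at no more than p(n),
- falls by at least 1 at each A-step,
- rises by at most Δ at each B-step, and
- does not rise at any other step.

Then

$$\mathrm{cp}((A\cup B)/S)(n)\ \le\ p(n)+(\Delta+1)\,\mathrm{cp}(B/(A\cup S))(n).$$

In particular, for B = ∅ we get cp(A/S)(n) ≤ p(n).

*Proof.* The final potential is nonnegative, so $\#_A\le p(n)+\Delta\,\#_B$. Add $\#_B$ to both sides and apply Lemma 1. ∎

It remains to name a potential for each method.

### Match-bounds

Let R/S have a match-bound certificate with constant c. We may assume that every strict step has m < c. If R is non-collapsing, this holds because the step writes the height m+1 ≤ c. If S = ∅, the labelling does not depend on c, so we replace c by c+1.

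Choose K ≥ 1 with ‖r‖ ≤ K for all right-hand sides r. Give a symbol of height h the weight

$$w(h)=0\quad(h\ge c),\qquad w(h)=1+K\,w(h+1)\quad(h<c).$$

Thus a symbol of height below c can pay for one step and for K symbols of the next height. The potential of a labelled term is its total weight.

A step leaves the weight of the context unchanged. The substituted subterms gain no weight in total: no variable is duplicated, and since w is nonincreasing, a position-wise maximum weighs no more than any of the copies it comes from. So we need only compare the pattern with the new symbols, which have height h. Every step falls under one of three cases.

- **h = m+1 and m < c.** The pattern weighs at least w(m) = 1 + K·w(h), and the new symbols weigh at most K·w(h). The potential falls by at least 1. Every strict step is of this kind.
- **h = c.** The new symbols weigh nothing.
- **h = m, all pattern heights equal m, and ‖r‖ ≤ ‖l‖.** The new symbols weigh ‖r‖·w(m), and the pattern weighs ‖l‖·w(m).

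So the potential never rises, and it starts at no more than w(0)·n. Lemma 2 gives cp(R/S)(n) ≤ w(0)·n. In particular, R/S terminates on L.

### Matrix interpretations and the gap step

Let [t] be the value of t with all variables set to 0. Use its first component $[t]_1$ as the potential. It falls at strictly oriented steps and does not rise at weakly oriented ones.

Let |t| ≤ n. Unfolding the definition writes [t] as a sum of at most n vectors $Pv_f$, one for each occurrence of a symbol f. Here P is the product of the matrices on the path to that occurrence.

Under constant growth, this gives $[t]_1=O(n)$. In the triangular case, all matrices are entrywise at most I+N, for one nonnegative strictly upper triangular matrix N. Since $N^d=0$,

$$P\le (I+N)^n=\sum_{j<d}\binom nj N^j=O(n^{d-1}).$$

Hence $[t]_1=O(n^d)$. Lemma 2 now gives the bounds of both kinds of certificate.

For the gap step, consider a step C[lσ] → C[rσ] with l → r in B. The condition on coefficients gives [rσ] ≤ [lσ] + [r]. The context C acts on values by x ↦ Px + q, where P is a product of matrices of the interpretation. So the potential rises by at most $(P[r])_1$. By constant growth, this is at most a fixed Δ. Lemma 2 shows that the gap step is sound.

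### Arctic interpretations

Assign (0,…,0) to every variable, and use the first component of the value as the potential. It is a natural number, because all top-left entries are finite. It therefore falls by at least 1 at strict steps and does not rise at weak steps. It starts at no more than n times the largest entry of the interpretation. Lemma 2 gives a linear bound.

### Arbitrary complexity pairs

Use the potential dh(·,≻). We may assume that cp(≻)(n) is finite. If s ≻ t, then dh(s,≻) ≥ dh(t,≻)+1. If s ≽ t, then dh(s,≻) ≥ dh(t,≻), because ≽·≻ ⊆ ≻. Hence cp(R/S) ≤ cp(≻) whenever the pair orients R/S. (With this potential and arbitrary B, Lemma 2 is the abstract gap principle [ZK, Theorem 4.6].)

### Proof of part 2

Split is sound and complete by part 1, and gap was treated above. In a shift at cost p, we have shown that cp(A/(B∪S)) = O(p), so the shift is sound by part 1.

Finally, a leaf has complexity 0. Substitute the defining O-estimates of the steps into one another, from the leaves to the root. The tree is finite, so the root has complexity O(sum of the costs). The same substitution works for Ω, and also when different nodes have different sets of start terms. ∎

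## 5. Strictness

*Proof of part 3.* A direct proof is a modular proof consisting of one shift, with B = S = ∅. Now consider

$$\alpha:\ f(f(x))\to f(x),\qquad \beta:\ g(x,x)\to g(a,b).$$

**Two shifts give a linear bound.** First count the symbols f, using the triangular interpretation of dimension 1 given by

$$[f](x)=x+1,\qquad [g](x,y)=x+y,\qquad [a]=[b]=0 .$$

It orients {α}/{β}, since x+2 > x+1 and 2x ≥ 0. This leaves the problem {β}/{α}. Its rules are non-duplicating and non-collapsing, and we claim that it is match-bounded by 1. The invariant is:

> Every g of positive height is the root of a subterm g(a,b), ignoring labels.

Initially there is no such g. Each step preserves the invariant:

- A newly written g is the root of g(a,b).
- A g of positive height in the context keeps its subterm, because g(a,b) is a normal form.
- A g of positive height in a substituted subterm had positive height in one of the matched copies.

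Since g(a,b) is not an instance of g(x,x), every β-step has m = 0 and writes height 1. The weak α-steps write heights at most c = 1 by definition. This proves the claim, and a second shift finishes the proof.

**No single method suffices.** In any modular proof, each rule is strict in the certificate or interpretation of some shift or gap step. To see this, follow the rule from the root towards a leaf: a split always keeps it strict in some child. Now consider each method.

- No matrix interpretation orients β strictly. At x = 0, the left side has the value $v_g$, and the right side has a value at least $v_g$.
- No problem in which α is strict is match-bounded. Writing heights as subscripts, we have $f_h(f_h(x))\to f_{h+1}(x)$. So $2^h$ nested symbols $f_0$ reduce to one $f_h$, for every h.
- Arctic interpretations do not apply, because g is binary. (They do not apply to the example in [ZK] either.) ∎

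**Two rules are necessary.** Take a modular proof for a one-rule system, and a step whose certificate or interpretation has that rule strict. Forgetting the weak rules turns it into a direct proof.

**Runtime complexity.** Add the rule γ: e(s(x)) → f(e(x)). With [e](x) = x and [s](x) = x+2, the interpretation above orients {α,γ}/{β}. The same invariant handles {β}/{α,γ}, so there is a modular proof of a linear bound.

There is still no direct proof. The two interpretation methods fail as before. Match-bounds fail because the permitted start term $e(s^{2^h}(a))$ produces $2^h$ nested symbols $f_1$, which reduce to $f_{h+1}$.

**Prescribed splittings.** A direct proof also survives any splitting R = A∪B, which is the point of [ZK, Lemma 6.4]. If R ⊆ ≻ for a rewrite relation ≻, then $(\succ^+,\succ^*)$ orients both A/B and B/A, and $\mathrm{cp}(\succ^+)=\mathrm{cp}(\succ)$. If ≻ is well-founded and finitely branching, both closures are finitely branching by König's lemma.

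## 6. Dimension

*Proof of part 4.* Take unary symbols $f_1,\dots,f_k$, constants $a_1,\dots,a_k$, and a binary symbol ∘. Subscripts are now indices rather than heights. Let $t_i$ be the ∘-product, in any bracketing, of the k−1 terms $f_j(a_i)$ with j ≠ i. The system consists of the rules

$$\rho_i:\quad f_i(a_i)\to f_i(t_i)\qquad(1\le i\le k).$$

**Dimension 2 suffices for a modular proof.** Fix i. With j ranging over the other indices, put

$$[a_i]=(0,1),\qquad [a_j]=(0,0),$$

$$[f_i](x)=(x_1+x_2,\,0),\qquad [f_j](x)=(x_1,\,0),\qquad [\circ](x,y)=(x_1+y_1,\,0).$$

This interpretation is triangular. On a ground term, the first component counts the subterms $f_i(a_i)$, and the second is 0 unless the term is $a_i$. So the left side of $\rho_i$ has value (1,0), and every other side of a rule has value (0,0). Thus $\rho_i$ is oriented strictly and all other rules weakly. One shift for each i gives a modular proof.

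**A direct proof needs dimension k+1.** Suppose a triangular interpretation of dimension d orients all rules strictly. Let $u_j$ be the first row of the matrix of $f_j$, and let $\kappa_j$ be the first entry of its constant vector. All entries are nonnegative and all top-left entries are 1, so

$$u_i\cdot[a_i]+\kappa_i\ =\ [f_i(a_i)]_1\ >\ [f_i(t_i)]_1\ \ge\ [t_i]_1+\kappa_i\ \ge\ \sum_{j\ne i}u_j\cdot[a_i]+\kappa_i .$$

Since $[a_i]\ge0$, there is a coordinate in which $u_i$ strictly exceeds $\sum_{j\ne i}u_j$. No coordinate can serve two different indices i. The first coordinate serves none, because every $u_j$ has entry 1 there and k ≥ 2. Hence d ≥ k+1. ∎

For k = 2, the two rules are, up to renaming, f(1) → f(g(1)) and g(0) → g(f(0)). Both belong to the system of [ZK, Example 6.2]. The argument therefore proves [ZK, Lemma 6.3] without a solver.

Part 4 concerns the bound $n^d$ read off from the dimension, as in [ZK]. Finer analyses can extract a smaller degree from a large interpretation [NZM]. Infinite dimension hierarchies for matrix termination proofs were already known [GW]. The point here is that modular proofs stay in dimension 2 throughout.
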